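\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}

\noindent
{\large\bf Exact range of mass, charge and radius for electromagnetic mass models with varying cosmological constant}\\

\noindent
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
{\bf Abstract.} Charged anisotropic spheres are studied with an arbitrary variable cosmological term $\Lambda$. An exact mass formula is derived in which $\Lambda$ does not appear. Under the null energy condition it gives $M\ge 4U/3$, where $U$ is the electrostatic energy, with equality only for the false vacuum models. A sphere of mass $M$, charge $Q\neq0$ and radius $a$ obeying this condition exists if and only if $3Ma>2Q^2$. A horizonless sphere which is also under net tension has $M\le|Q|$, and is an electromagnetic mass model irrespective of its equation of state. The whole range $2Q^2/3a<M\le|Q|$ is filled by closed-form solutions with $\rho+p_r>0$, positive density, positive pressures of any prescribed ratio and no surface layer. The lower bound is extended, as a time average, to non-static spheres of bounded blue shift.\\

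\noindent
PACS number(s): 04.20.-q, 04.20.Jb, 04.40.Nr\\

\noindent
{\bf 1. Introduction}\\

\noindent
A charged body needs a cohesive stress to withstand its own repulsion. In special relativity this stress is responsible for the factor $4/3$ between the mass and the field energy of the Lorentz electron (Poincar\'e, 1906; Laue, 1911). Its counterparts in general relativity are the electromagnetic mass models (EMMM), whose gravitational mass disappears together with the charge. The classical examples use the false vacuum relation $\rho+p=0$ (Tiwari {\it et al.}, 1984; Gautreau, 1985; Gr{\o}n, 1985), and Ivanov (2002) remarked on their negative pressure. Ray, Bhadra and Sengupta (2003) allowed $\Lambda$ to depend on the radius and obtained two families with $\rho+p_r\neq0$ and $p_\perp=np_r$. They assumed that the total radial stress vanishes, which, as shown in Section 6, excludes a net charge unless there is a surface layer. Further particular models have been given by Ponce de Leon (2004), Ray and Das (2007) and Maurya {\it et al.} (2016). The solutions of Guilfoyle (1999) have been surveyed by Lemos and Zanchin (2017), who found that only a part of the overcharged ones are regular.

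These examples leave open which values of $M$, $Q$ and $a$ are possible. The sharp bound of Andr\'easson (2009) limits the mass from above. From below, non-negative energy density gives $M\ge Q^2/2a$ (Bonnor and Cooperstock, 1989; see also Dain, 2015). The strong energy condition gives $M\ge Q^2/a$ (Ponce de Leon, 1993), but the false vacuum models violate it. Moreover, neither hypothesis on the fluid survives a transfer of energy between the fluid and $\Lambda$. The null energy condition (NEC),
\begin{equation}
\rho+p_r\ge0,\qquad \rho+p_\perp\ge0, \label{nec}
\end{equation}
does survive it and is weaker than both the weak and the strong energy conditions. We shall show that it determines the possible spheres exactly. We say that a sphere is {\it under net tension} if, everywhere in it,
\begin{equation}
\tau\equiv\Lambda-4\pi(p_r+p_\perp)\ge0. \label{tau}
\end{equation}
Charged dust and the false vacuum models with $p\le0$ are of this kind. With $F(r)=1-2M/r+Q^2/r^2$, the results are the following.

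\begin{itemize}
\item[(A)] {\it For any $\Lambda(r)$, a static sphere obeying the NEC has $M\ge4U/3$, with equality exactly when $\rho+p_r=\rho+p_\perp=0$. Given $M$, $Q\ne0$ and $a$ with $F(a)>0$, such a sphere exists if and only if $3Ma>2Q^2$.}
\item[(B)] {\it If the sphere is also horizonless and under net tension, then $4U/3\le M\le|Q|$, and $Q=0$ implies that the space-time is flat.}
\item[(C)] {\it Let $F(a)>0$, $2Q^2/3a<M\le|Q|$ and $n>0$. There is a closed-form sphere under net tension with these parameters and with $p_\perp=np_r$. It has $\rho+p_r>0$ and charge density of one sign, it obeys the dominant energy condition, and $\rho$, $p_r$, $p_\perp$, $\Lambda$ are positive for $0<r<a$.}
\item[(D)] {\it For a non-static sphere of bounded size and bounded blue shift obeying the NEC, with $\Lambda$ depending on both space and time, the long-time average of $U$ is at most $3M/4$.}
\end{itemize}

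\noindent
The precise setting is given in Section 2, and that of (D) in Section 5. The method is that of virial identities (see Calogero {\it et al.}, 2010; Herdeiro {\it et al.}, 2021), and the two combinations of the field equations which we integrate are of a familiar type (see Bronnikov, 2001).\\

\noindent
{\bf 2. Einstein-Maxwell field equations and the mass formula}\\

\noindent
We use units with $G=1$ and unit speed of light, and take
\begin{equation}
ds^2=e^{\nu}dt^2-e^{\lambda}dr^2-r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad
f=e^{-\lambda},\quad S=e^{(\nu+\lambda)/2}.
\end{equation}
For a fluid of density $\rho$, pressures $p_r$, $p_\perp$ and charge density $\sigma$, the field equations are
\begin{align}
\frac{1-f}{r^2}-\frac{f'}{r}&=8\pi\rho+E^2+\Lambda, \label{e1}\\
\frac{2fS'}{rS}+\frac{f'}{r}-\frac{1-f}{r^2}&=8\pi p_r-E^2-\Lambda, \label{e2}\\
\frac{f''}{2}+\frac{f'}{r}+\frac1S\Big(fS''+\frac32f'S'+\frac{fS'}{r}\Big)&=8\pi p_\perp+E^2-\Lambda, \label{e3}\\
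q\equiv r^2E&=4\pi\int_0^r\sigma e^{\lambda/2}r^2\,dr. \label{e4}
\end{align}
A prime denotes $\partial/\partial r$. The equation of hydrostatic balance follows from these by the Bianchi identity.

By a {\it sphere} we mean a solution on $0\le r\le a$ with $f$ and $S$ positive and of class $C^2$, a regular centre and bounded $\sigma$, joined at $r=a$ to the Reissner-Nordstr\"om solution $f=F$, $S=1$, $q=Q$, $\Lambda=0$. There is no surface layer, so that $\nu$, $\nu'$, $\lambda$ and $q$ are continuous at $r=a$. The sphere is {\it horizonless} if $F>0$ for all $r\ge a$. Its electrostatic energy is
\begin{equation}
U=\frac12\int_0^a\frac{Sq^2}{r^2}\,dr+\frac{Q^2}{2a}. \label{U}
\end{equation}
For a horizonless sphere this is the field energy measured from infinity, viz., the integral of $e^{\nu/2}E^2/8\pi$ over proper volume.

The sum of equations (\ref{e1}) and (\ref{e2}) is
\begin{equation}
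S'=4\pi rS(\rho+p_r)/f. \label{Sp}
\end{equation}
Let us now introduce
\begin{equation}
K=r^2\Big(\frac12Sf'+fS'\Big)+rS(1-f)=\frac{r^2(e^\nu)'}{2S}+rS(1-f). \label{K}
\end{equation}
Differentiation gives
\begin{equation}
K'=r^2\Big(\frac12Sf''+\frac32f'S'+fS''\Big)+rfS'+S(1-f)+rS'. \label{Kp}
\end{equation}
Apart from the last term, this is $r^2S$ times the sum of the left sides of equations (\ref{e1}) and (\ref{e3}). Hence
\begin{equation}
K'=r^2S\,[8\pi(\rho+p_\perp)+2E^2]+rS'. \label{Kp2}
\end{equation}
We have $K(0)=0$. The second form of equation (\ref{K}) shows that $K$ is continuous at the surface, so that $K(a)=3M-2Q^2/a$. Integrating equation (\ref{Kp2}) and using equations (\ref{U}) and (\ref{Sp}), we obtain the mass formula
\begin{equation}
M=\frac43\,U+\frac{4\pi}{3}\int_0^aS\,\big[\,2(\rho+p_\perp)+e^{\lambda}(\rho+p_r)\,\big]\,r^2\,dr. \label{mass}
\end{equation}
Under the NEC the integral is non-negative, and it vanishes only if $\rho+p_r=\rho+p_\perp=0$. If $Q\neq0$, then $q\ne0$ near the surface and $U>Q^2/2a$. Therefore
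\begin{equation}
M\ge\frac43\,U>\frac{2Q^2}{3a}\qquad(Q\neq0). \label{lower}
\end{equation}
This proves (A), except for the existence statement.

For the upper bound we put $x=\int_0^rS\,dr$ and $\Delta=r^2e^\nu=r^2S^2f$. Then $\Delta_x=2rfS+r^2f'S+2r^2fS'$ and
\begin{equation}
\Delta_{xx}=2f+4rf'+r^2f''+\frac{6rfS'+3r^2f'S'+2r^2fS''}{S}.
\end{equation}
Comparison with the sum of equations (\ref{e2}) and (\ref{e3}) gives
\begin{equation}
\Delta_{xx}=2-4r^2\tau. \label{Dxx}
\end{equation}
At the centre $\Delta=\Delta_x=0$. At the surface $x=x_a$, the junction conditions give $\Delta=a^2F(a)$ and $\Delta_x=2(a-M)$.

Suppose that $\tau\ge0$ and that the sphere is horizonless. If $a\le M$, then $F(M)>0$, which says that $M<|Q|$. If $a>M$, put $s=a-M$. Equation (\ref{Dxx}) gives $\Delta_x\le2x$, so that $0<s\le x_a$. By Taylor's theorem and $\Delta_{xx}\le2$,
\begin{equation}
0\le\Delta(x_a-s)\le a^2F(a)-2s(a-M)+s^2=Q^2-M^2. \label{upper}
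\end{equation}
Thus $M\le|Q|$ in both cases.

Finally, let the NEC hold as well and let $Q=0$. Then $0\le4U/3\le M\le0$. It follows that $q=0$ and $\rho+p_r=\rho+p_\perp=0$, so that $S=1$ and $K=0$. Equation (\ref{K}) now gives $f=1+{\rm const}\cdot r^2$, and $f(a)=1$ gives $f=1$. The space-time is flat, and (B) is proved.\\

\noindent
{\bf 3. Solutions for prescribed mass, charge and radius}\\

\noindent
Let $M$, $Q\neq0$ and $a$ be given, with $F(a)>0$ and $3Ma>2Q^2$. We define
\begin{equation}
c=\frac{2Ma-Q^2}{a^4},\qquad \eta=\sqrt{F(a)}=\sqrt{1-ca^2},\qquad \beta=\frac{Q^2-Ma}{2Ma-Q^2}.
\end{equation}
Then $c>0$ and $0<\eta<1$. Also
\begin{equation}
1+2\beta=\frac{Q^2}{ca^4}>0,\qquad 1-\beta=\frac{3Ma-2Q^2}{ca^4}>0. \label{beta}
\end{equation}
Following Cooperstock and de la Cruz (1978), we take the total energy density to be constant, and write
\begin{equation}
e^{-\lambda}=y^2=1-cr^2,\qquad e^{\nu}=N(y)^2,\qquad \eta\le y\le1.
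\end{equation}
Since $y'=-cr/y$, the junction conditions for the metric are
\begin{equation}
N(\eta)=\eta,\qquad N_y(\eta)=\beta. \label{junc}
\end{equation}
The left sides of equations (\ref{e1})--(\ref{e3}) become, respectively,
\[
3c,\qquad -c\Big(1+\frac{2yN_y}{N}\Big),\qquad c(1-y^2)\frac{N_{yy}}{N}-c\Big(1+\frac{2yN_y}{N}\Big).
\]
Hence the field equations are equivalent to
\begin{equation}
\rho+p_r=\mu,\qquad E^2+4\pi(p_\perp-p_r)=E_0^2,\qquad \Lambda-4\pi(p_r+p_\perp)=\tau, \label{red}
\end{equation}
where
\begin{equation}
\mu=\frac{c\,(N-yN_y)}{4\pi N},\qquad E_0^2=\frac{c(1-y^2)N_{yy}}{2N},\qquad
\tau=-\frac{c\,[(1-y^2)N]_{yy}}{2N}. \label{def}
\end{equation}
The signs of these three quantities are governed by linear conditions on $N$, which is what makes a solution in closed form possible. Since $F(a)>0$, the following two cases are exhaustive. Here $r_\pm=M\pm\sqrt{M^2-Q^2}$.\\

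\noindent
{\bf Case I:} $M\le|Q|$, or $M>|Q|$ and $a<r_-$.\\
We first observe that
\begin{equation}
\eta+(1+\eta)\beta=\frac{\eta Ma-(Ma-Q^2)}{ca^4}\ge0. \label{pos}
\end{equation}
This is clear if $Ma\le Q^2$, which covers $a<r_-$ because $r_-=Q^2/r_+\le Q^2/M$. Otherwise $M\le|Q|$, and it follows from
\[
(\eta Ma)^2-(Ma-Q^2)^2=(Q^2-M^2)(2Ma-Q^2).
\]
Let $k$ be an integer with $k\ge4/(1-\beta)$. Since $\beta>-1/2$, we have $k\ge3$. We choose
\begin{equation}
N=\gamma y+\frac{h(y)}{1+y},\qquad h=\alpha+\gamma B\zeta^{k-1},\qquad \zeta=\frac{1-y}{1-\eta}, \label{N}
\end{equation}
with the constants
\begin{equation}
B=\frac{6\eta(1-\eta)}{k(k-1)},\qquad \gamma=\frac{\eta+(1+\eta)\beta}{1+2\eta-6\eta/k},\qquad
\alpha=\eta(1+\eta)(1-\gamma)-\gamma B. \label{const}
\end{equation}
The function $H=(1+y)N$ satisfies
\begin{equation}
H(\eta)=\eta(1+\eta),\qquad H_y=\gamma\Big(1+2y-\frac{6\eta}{k}\zeta^{k-2}\Big). \label{H}
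\end{equation}
In particular $H_y(\eta)=\eta+(1+\eta)\beta$, so that the conditions (\ref{junc}) hold. Differentiating $(1-y^2)N=(1-y)H$ twice, we find
\begin{equation}
\tau=\frac{3c\gamma\,(y-\eta\zeta^{k-2})}{N}. \label{tausol}
\end{equation}
With $R=r/a$ and a constant $\epsilon>0$, the solution set is
\begin{align}
p_r=p_\perp/n&=\epsilon E_0^2(1-R^2)/8\pi, \label{s1}\\
\rho&=\mu-p_r, \label{s2}\\
E^2&=E_0^2\,\big[1-\tfrac12\epsilon(n-1)(1-R^2)\big], \label{s3}\\
\Lambda&=\tau+4\pi(n+1)p_r. \label{s4}
\end{align}
It evidently satisfies equations (\ref{red}). We give $E$ the sign of $Q$, and $\sigma$ follows from equation (\ref{e4}).\\

\noindent
{\bf Case II:} $M>|Q|$ and $a>r_+$.\\
Here $Ma>Q^2$, so that $\beta<0$. We choose
\begin{equation}
N=\eta\exp[\beta(y-\eta)/\eta],\qquad E=Qr/a^3,\qquad\Lambda=0, \label{II}
\end{equation}
and read off $\rho$, $p_r$ and $p_\perp$ from equations (\ref{red}). The conditions (\ref{junc}) hold and $q(a)=Q$.\\

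\noindent
{\bf 4. Physical properties of the spheres}\\

\noindent
{\bf Case I:}\\
(1) {\it Regularity.} Let $d=1+2\eta-6\eta/k$, so that $d\ge1$. By equations (\ref{beta}) and (\ref{pos}), $0\le\gamma d<1+2\eta$. Further,
\[
(1-\gamma)d=(1+\eta)(1-\beta)-\frac{6\eta}{k},\qquad \gamma Bd\le\frac{3\eta(1+2\eta)(1-\eta)}{k},
\]
where we used $k-1\ge2$. Since $1-\beta\ge4/k$, it follows that
\begin{equation}
\alpha d\ge\eta\Big[(1+\eta)^2(1-\beta)-\frac{3+9\eta}{k}\Big]\ge\frac{\eta}{k}\,(4\eta^2-\eta+1)>0.
\end{equation}
Thus $\alpha>0$ and $\gamma\ge0$. Consequently $N>0$, and the metric is analytic in $r^2$ on $0\le r\le a$.

\noindent
(2) {\it Density and tension.} The function $J=h/(1+y)$ is positive and decreasing in $y$. Hence $N-yN_y=J-yJ_y>0$, and $\rho+p_r=\mu$ has a positive minimum on $0\le r\le a$. Equation (\ref{tausol}) gives $\tau\ge0$, with $\tau(a)=0$.

\noindent
(3) {\it Charge.} We have
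\begin{equation}
\frac{E_0^2}{r^2}=\frac{c^2}{2H}\Big[h_{yy}-\frac{2h_y}{1+y}+\frac{2h}{(1+y)^2}\Big].
\end{equation}
Each term in the bracket is non-negative and non-increasing in $y$, and the last one is positive. By equation (\ref{H}), $H$ is non-decreasing in $y$. So $E_0^2/r^2$ is positive and non-decreasing in $r$. Let us require
\begin{equation}
\epsilon|n-1|\le1,\qquad \epsilon(n+2)E_0^2\le8\pi\mu\quad(0\le r\le a). \label{eps}
\end{equation}
Both hold for all small $\epsilon>0$. The bracket in equation (\ref{s3}) is then at least $1/2$, and its logarithmic derivative is at most $2/r$ in modulus. Therefore $(\ln q^2)'\ge6/r-2/r>0$. Since $q/r^3$ is analytic in $r^2$ and non-zero, $\sigma$ is finite and has the sign of $Q$ throughout the sphere. At the surface, equations (\ref{junc}) and (\ref{def}) give $E_0^2+\tau=c(1+2\beta)=Q^2/a^4$. As $\tau$ and $p_r$ vanish there, $q(a)=Q$ and $\Lambda(a)=0$.

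\noindent
(4) {\it Pressures.} For $0<r<a$ the quantities $p_r$, $p_\perp$ and $\Lambda$ are positive by equations (\ref{s1}) and (\ref{s4}). The two pressures agree at the centre, where both vanish. The second condition in (\ref{eps}) gives $\rho\ge p_r+p_\perp$, so the fluid obeys the dominant energy condition. Also $\rho>0$ everywhere. This completes the proof of (C).

As an example take $M=a$ and $Q^2=5a^2/4$. Then $\eta=1/2$ and $\beta=1/3$, and with $k=6$,
\[
e^{-\lambda}=y^2=1-\tfrac34R^2,\qquad e^{\nu/2}=\frac{2y}{3}+\frac{13+64(1-y)^5}{60(1+y)}.
\]
This sphere is smaller than both $|Q|$ and the classical radius $Q^2/M$.\\

\noindent
{\bf Case II:}\\
Here $N_y<0$ and $N_{yy}>0$, so that $8\pi\mu>2c$ and $E_0^2\ge0$. Also $E^2\le c(1+2\beta)<c$. By equations (\ref{red}),
\[
\rho+p_r=\mu>0,\qquad 8\pi(\rho+p_\perp)=8\pi\mu+2E_0^2-2E^2>0.
\]
The NEC therefore holds in both cases, and the proof of (A) is complete.\\

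\noindent
{\bf Consequences:}\\
(1) By (A)--(C), horizonless charged spheres under net tension which obey the NEC exist precisely for
\begin{equation}
\frac{2Q^2}{3a}<M<|Q|\qquad\mbox{or}\qquad M=|Q|<a. \label{range}
\end{equation}
Every point of this range is attained with $\rho+p_r>0$.

\noindent
(2) Every horizonless charged sphere obeying the NEC has
\begin{equation}
a>\tfrac23|Q|. \label{size}
\end{equation}
For $M\le|Q|$ this follows from (\ref{lower}), and for $M>|Q|$ we have $a>r_+>|Q|$. The constant is the best possible, as Case I shows when $M$ is just below $|Q|$ and $a$ just above $2Q^2/3M$. For initial data obeying the dominant energy condition the sharp constant is $1/2$ (Anglada {\it et al.}, 2016). Equilibrium thus raises it to $2/3$, even under the weaker energy condition.

\noindent
(3) A black hole, $M\ge|Q|>0$, admits a static core $a<r_-$ obeying the NEC if and only if $2Q^2/3M<r_-$. Now $2Q^2/3M<M$ and $F(2Q^2/3M)=1-3M^2/4Q^2$. The condition is therefore
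\begin{equation}
Q^2>\tfrac34M^2.
\end{equation}
The de Sitter cores with a charged coat of Lemos and Zanchin (2011) have $3Ma=2Q^2$ and reach $Q^2=3M^2/4$. We see that no spherical static core obeying the NEC can go beyond them.\\

\noindent
{\bf 5. Non-static spheres}\\

\noindent
We now let the metric, the matter, $q$ and $\Lambda$ depend on the retarded time $u$ as well. In the radiation coordinates of Bondi (1964),
\begin{equation}
ds^2=e^\nu du^2+2S\,du\,dr-r^2(d\theta^2+\sin^2\theta\,d\phi^2),\qquad e^\nu=S^2f.
\end{equation}
We assume that, for $0\le u\le T$, the functions $S$ and $f$ are positive and of class $C^2$, the centre is regular, and the solution is Reissner-Nordstr\"om with $S=1$ for $r\ge b$. Thus the body stays within the fixed radius $b$. Its internal motion is unrestricted, and it may carry radial currents and heat flux.

Let $e_0=e^{-\nu/2}\partial_u$, $e_1=\sqrt f\,\partial_r-e_0$ and $e_2=r^{-1}\partial_\theta$. Denote by $W_r$ and $W_\perp$ the values of the matter stress tensor on the null vectors $e_0+e_1$ and $e_0+e_2$. The NEC makes both non-negative, and in the static case they reduce to $\rho+p_r$ and $\rho+p_\perp$. Writing $L_1$ and $L_3$ for the left sides of equations (\ref{e1}) and (\ref{e3}), and a dot for $\partial/\partial u$, the field equations in these coordinates (Bondi, 1964; Herrera {\it et al.}, 1980) give
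\begin{equation}
\frac{2fS'}{rS}=8\pi W_r,\qquad
\Big(L_1+\frac{\dot f}{rSf}\Big)+\Big(L_3-\frac{\partial_u(\ln S)'}{S}\Big)=8\pi W_\perp+2E^2.
\end{equation}
The two parentheses are the $e_0e_0$ and $e_2e_2$ components of the Einstein tensor, and $\Lambda$ cancels in their sum. Equation (\ref{Kp}) is an identity at each $u$, so that
\begin{equation}
K'=r^2S(8\pi W_\perp+2E^2)+\frac{4\pi r^2SW_r}{f}+\partial_u\big[r^2(\ln S)'-r\ln f\big].
\end{equation}
Since $S(u,b)=1$, the integral of the last bracket over $0\le r\le b$ is $-V$, where
\[
V(u)=\int_0^b r\nu\,dr.
\]
Defining $U(u)$ by equation (\ref{U}) with $b$ in place of $a$, we arrive at
\begin{equation}
\frac{dV}{du}=4U-3M+4\pi\int_0^bS\Big(2W_\perp+\frac{W_r}{f}\Big)r^2\,dr. \label{vir}
\end{equation}

By {\it bounded blue shift} we mean that $\nu\le\nu_1$ for a constant $\nu_1$. This is automatic for periodic motion. It also holds, with $\nu_1=0$, whenever the Misner-Sharp mass $r(1-f)/2$ is non-negative, since the NEC gives $S'\ge0$ and hence $S\le1$. With $C=\nu_1b^2/2-V(0)$, equation (\ref{vir}) and the NEC yield
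\begin{equation}
\frac1T\int_0^TU\,du\le\frac34M+\frac{C}{4T}.
\end{equation}
If the assumptions hold for all $u\ge0$, the upper limit of the left side as $T\to\infty$ is at most $3M/4$. This is (D). Since $U\ge Q^2/2b$, we also obtain
\begin{equation}
T\le\frac{C}{2Q^2/b-3M}\qquad\mbox{if}\quad b<\frac{2Q^2}{3M}.
\end{equation}
Within this class, pulsation or internal currents can keep a body inside a smaller radius than $2Q^2/3M$ only for a finite time.\\

\noindent
{\bf 6. Role of $\Lambda$}\\

\noindent
The term $\Lambda$ is absent from equations (\ref{mass}) and (\ref{vir}). A constant $\Lambda$ in the exterior would not alter $K(a)$ either, because a term proportional to $r^2$ in $f$ drops out of equation (\ref{K}) when $S=1$. This has a consequence for the electron, for which $M=6.76\times10^{-56}$ cm and $|Q|=1.38\times10^{-34}$ cm, so that $2Q^2/3M\approx1.9\times10^{-13}$ cm. For every larger radius, Case I supplies a model. At the radius $10^{-16}$ cm used by Ray {\it et al.} (2003), equation (\ref{mass}) forces $\rho+p_r$ or $\rho+p_\perp$ to be negative somewhere, whatever function $\Lambda(r)$ is chosen.

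What $\Lambda$ can do is to supply the cohesive stress in place of the fluid. Some such stress is unavoidable when $M^2<Q^2$. Suppose that $\tau\le0$ everywhere. Then equation (\ref{Dxx}) gives $\Delta_x\ge0$, and
\[
\frac{d}{dx}\Big(\frac14\Delta_x^2-\Delta\Big)=-2r^2\tau\Delta_x\ge0.
\]
The quantity in parentheses is zero at the centre and $M^2-Q^2$ at the surface, so $M^2\ge Q^2$. An overcharged sphere must therefore have $\tau>0$ somewhere. For such spheres the remark of Ivanov (2002) is correct for the total pressure $p-\Lambda/8\pi$, although by (C) it need not hold for the fluid pressure. Indeed, Case I with $\epsilon=0$ can also be read with $\Lambda=0$, as a perfect fluid of density $\mu+\tau/8\pi$ and pressure $-\tau/8\pi$. Hence the bound (\ref{lower}) on $M$ in terms of $Q$ and $a$ remains sharp for ordinary charged perfect fluids obeying the dominant energy condition.

Lastly, the left side of equation (\ref{e2}) involves only $\nu'$ and $\lambda$. It is therefore continuous at the surface, where its exterior value is $-Q^2/a^4$. The assumption of Ray {\it et al.} (2003) that it vanishes inside thus requires either $Q=0$ or a surface stress. The solutions of Section 3 are free of this restriction.\\

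\noindent
{\bf 6. Conclusions}\\

\noindent
(i) The factor $4/3$ of classical electron theory is an exact lower bound in general relativity for spheres obeying the NEC. The models with $\rho+p=0$ are those which attain it, and equation (\ref{mass}) gives the excess mass of all others.\\
(ii) For horizonless spheres under net tension which obey the NEC, the vanishing of the total charge alone removes the mass and the curvature. These EMMM occupy exactly the range (\ref{range}), and all of it is covered by closed-form solutions with $\rho+p_r>0$ and positive pressures.\\
(iii) The limits $a>2Q^2/3M$, $a>2|Q|/3$ for horizonless spheres, and $Q^2>3M^2/4$ for black holes with a static core are all sharp.\\
(iv) We have not examined the stability of the models, which depends on the dynamical response of the matter. Nor do we know whether $M\ge4U/3$ persists without spherical symmetry, or whether the bound on the blue shift in (D) can be dropped.\\

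\noindent
{\bf References}\\

\noindent
Andr\'easson H 2009 {\it Commun. Math. Phys.} {\bf 288} 715\\
Anglada P, Dain S and Ortiz O E 2016 {\it Phys. Rev. D} {\bf 93} 044055\\
Bondi H 1964 {\it Proc. R. Soc. (London) Ser. A} {\bf 281} 39\\
Bonnor W B and Cooperstock F I 1989 {\it Phys. Lett. A} {\bf 139} 442\\
Bronnikov K A 2001 {\it Phys. Rev. D} {\bf 64} 064013\\
Calogero S, Calvo J, S\'anchez \'O and Soler J 2010 {\it Nonlinearity} {\bf 23} 1851\\
Cooperstock F I and de la Cruz V 1978 {\it Gen. Rel. Grav.} {\bf 9} 835\\
Dain S 2015 {\it Phys. Rev. D} {\bf 92} 044033\\
Gautreau R 1985 {\it Phys. Rev. D} {\bf 31} 1860\\
Gr{\o}n {\O} 1985 {\it Phys. Rev. D} {\bf 31} 2129\\
Guilfoyle B S 1999 {\it Gen. Rel. Grav.} {\bf 31} 1645\\
Herdeiro C A R, Oliveira J M S, Pombo A M and Radu E 2021 {\it Phys. Rev. D} {\bf 104} 104051\\
Herrera L, Jim\'enez J and Ruggeri G J 1980 {\it Phys. Rev. D} {\bf 22} 2305\\
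Ivanov B V 2002 {\it Phys. Rev. D} {\bf 65} 104001\\
Laue M 1911 {\it Ann. Phys. (Leipzig)} {\bf 35} 524\\
Lemos J P S and Zanchin V T 2011 {\it Phys. Rev. D} {\bf 83} 124005\\
Lemos J P S and Zanchin V T 2017 {\it Phys. Rev. D} {\bf 95} 104040\\
Maurya S K, Gupta Y K, Ray S and Chatterjee V 2016 {\it Astrophys. Space Sci.} {\bf 361} 351\\
Poincar\'e H 1906 {\it Rend. Circ. Mat. Palermo} {\bf 21} 129\\
Ponce de Leon J 1993 {\it Gen. Rel. Grav.} {\bf 25} 1123\\
Ponce de Leon J 2004 {\it Gen. Rel. Grav.} {\bf 36} 1451 (gr-qc/0310117)\\
Ray S, Bhadra S and Sengupta A S 2003 {\it Preprint} gr-qc/0310133\\
Ray S and Das B 2007 {\it Grav. Cosmol.} {\bf 13} 224\\
Tiwari R N, Rao J R and Kanakamedala R R 1984 {\it Phys. Rev. D} {\bf 30} 489

\end{document}
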